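\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\CM}{C_{\mathrm{MP}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Vector-valued isoperimetry of log-concave measures]
{A sharp bound for the vector-valued isoperimetric constant\\
of log-concave product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kannan--Lov\'asz--Simonovits (KLS) inequality does not
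extend to functions with values in arbitrary Banach spaces. For the
product Laplace measure and for the cross-polytope, the constant is at
least of order $\log\log n$, whichever isotropic log-concave vector is
used to measure the gradient. More generally, we determine the best
constant up to a universal factor for every power of an even log-concave
measure on the line, every i.i.d.\ symmetric comparison vector, and every
dimension. In particular, the Gaussian inequality of Maurey and Pisier
holds with a dimension-free constant for the densities
$\exp(-\sum|x_i|^\alpha)$, $\alpha\geq1$, exactly when $\alpha>1$. The
upper bound replaces rotation invariance by conditioning on a symmetric
function of two independent samples.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ have law $\nu$ on $\R^n$, and let $Z$ be an integrable random
vector independent of $X$. We say that $\nu$ satisfies a
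\emph{Maurey--Pisier inequality} with comparison vector $Z$ if, for every
Banach space $B$ and every $C^1$ function $F:\R^n\to B$ with bounded
derivative,
\begin{equation}\label{eq:MP}
 \E\norm{F(X)-\E F(X)}\leq C\,\E\Big\|\sum_{i=1}^n Z_i\,\partial_iF(X)\Big\|.
\end{equation}
We write $\CM(\nu,Z)$ for the smallest such $C$. When $Z$ is a copy of
$X$ we write $\CM(\nu)$.

Two cases of \eqref{eq:MP} are well known. If $Z$ is isotropic and
log-concave, then $\E|\langle\theta,Z\rangle|\simeq|\theta|$, so for
$B=\R$ the inequality is Cheeger's isoperimetric inequality. The KLS
conjecture \cite{KLS} asserted that it holds with a universal constant
for all isotropic log-concave $\nu$. Mikulincer and Zadik \cite{MZ}
proved this for unconditional measures. The general case followed in
\cite{SZ,BKL,BK}, and \cite{Mil} gives a short proof. At the other end,
if $\nu$ is Gaussian, then $B$ may be arbitrary: Maurey and Pisier showed
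that $\CM(\nu)\leq\pi/2$, see \cite{Pis}.

It is natural to ask for a theorem containing both, namely a universal
bound on $\CM(\nu)$ for log-concave $\nu$. Linear functions give equality
in \eqref{eq:MP} with $C=1$, so this would say that they are nearly
extremal for every target space. We show that there is no such bound,
and we compute the constant for product measures.

Let $\mu$ be a probability measure on $\R$ with density proportional to
$e^{-V}$, where $V:\R\to[0,\infty]$ is even, convex and lower
semicontinuous, and $V(0)=0$. Let $\xi$ be a symmetric random variable
with $0<\E|\xi|<\infty$. For $t,r\geq0$ put
\begin{equation}\label{eq:defs}
 R(t)=\max\{x: V(x)\leq t\},\qquad
 w(r)=\min_{\lambda\geq0}\big[\lambda+e^r\,\E(|\xi|-\lambda)_+\big].
\end{equation}
Thus $w(r)$ is the average of $|\xi|$ over the top $e^{-r}$ fraction of
its distribution. Throughout, $L=\log(en)$, and $\simeq$, $\lesssim$ hide
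only universal constants. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Z$ have independent coordinates distributed as $\xi$. Then, for
every $n\geq1$,
\begin{equation}\label{eq:main}
 \CM(\mu^{\otimes n},Z)\ \simeq\
 \max_{1\leq t\leq L}\ \frac{R(t)}{t}\int_0^t\frac{dr}{w(r)}.
\end{equation}
\end{theorem}

The proof of the lower bound uses only the one-dimensional marginals of
$Z$. It therefore answers the question above in a strong form.

\begin{corollary}\label{cor:false}
Let $n\geq3$, and let $\nu$ be the isotropic product Laplace measure or
the uniform measure on the isotropic cross-polytope in $\R^n$. For every
isotropic log-concave vector $Z$,
\[
 \CM(\nu,Z)\gtrsim\log\log n .
\]
Conversely, $\CM(\mu^{\otimes n})\lesssim\log\log n$ for every $\mu$ as
above.
\end{corollary}

A dimension-free inequality can be recovered by restricting the measure,
the comparison vector, or the target. In each case we find the exact
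condition. Define
\[
 K_\mu(L)=\max\Big\{\frac ts:\ 1\leq s\leq t\leq L,\ \
 \frac{R(s)}s\leq2\,\frac{R(t)}t\Big\}.
\]
This is the longest multiplicative range of heights, up to $L$, on which
$V$ is linear up to a factor of two.

\begin{corollary}\label{cor:free}
The following hold.
\begin{enumerate}[\rm(1)]
\item $\CM(\mu^{\otimes n})\simeq1+\log K_\mu(L)$. In particular, for
$V(x)=|x|^\alpha$ with $\alpha\geq1$ and $n\geq3$,
\[
 \CM(\mu^{\otimes n})\simeq\min\Big\{\frac{\alpha}{\alpha-1},\ \log\log n\Big\}.
\]
\item Let $Z$ be as in Theorem~\ref{thm:main}. The constants
$\CM(\mu^{\otimes n},Z)$ are bounded over all $n$ and all $\mu$ of
variance one if and only if $\int_0^\infty dr/w(r)<\infty$.
\item Fix a Banach space $B$. Inequality \eqref{eq:MP}, with $Z$ a copy
of $X$, holds in $B$ with one constant for all the measures
$\mu^{\otimes n}$ if and only if $B$ has finite cotype.
\end{enumerate}
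\end{corollary}

For example, if $\PP(|\xi|>s)=\exp(-s/\log^\beta s)$ for large $s$, then
the condition in (2) holds exactly when $\beta>1$. Formula
\eqref{eq:main} plays the role here that Muckenhoupt's criterion
\cite{Muc} plays for Hardy inequalities.

We also state what is not proved. Our upper bounds concern product
measures only, and we do not know whether $\CM(\nu)\lesssim\log\log n$
for all unconditional log-concave $\nu$. Nor do we settle the main
scalar strengthening of the KLS theorem, the infimum convolution
conjecture of Lata{\l}a and Wojtaszczyk \cite{LW}. Product measures
satisfy that conjecture \cite{LW}, and our counterexample needs a target
of high dimension.

\subsection{Ideas of the proof}
The Gaussian proof joins $X$ to an independent copy $X'$ by a rotation.
Along this path the law of the position does not change, and the
velocity is independent of the position. Translations on a torus give a
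similar path for the uniform measure on a cube. Transporting that path
to a product of densities $g_i$ gives speed about $1/g_i(X_i)$ in
coordinate $i$. This speed is far too large in the tails, and it depends
on the position.

We remove both defects by conditioning. In each coordinate we reveal an
energy
\[
 E=\max\{V(X),V(X'),1\}+\zeta,
\]
where $\zeta\geq0$ is independent noise. Since $E$ is symmetric in $X$
and $X'$, the vectors $F(X)$ and $F(X')$ have the same conditional mean.
Hence conditioning costs only a factor of two, in any dimension. The law
of $\zeta$ is at our disposal. We choose it so that the conditional
density of $X$ is at least a multiple of $1/\omega(E-V(X))$, for a
prescribed function $\omega$. The speed then depends only on the excess
$E-V(X)$, which is at most $V(X')+\zeta$. This bound is independent of
$X$. The price is the normalizing constant
\[
 \int_{\{V\leq E\}}\frac{dx}{\omega(E-V(x))},
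\]
which is the time that a particle with this speed needs to cross the
potential well.

For the lower bound, fix a high threshold that about $k$ of the
coordinates exceed. For each set $S$ of at most $k$ coordinates, let
$m_S$ be a smooth count of the exceedances inside $S$. For a fixed $S$
this count is almost zero, but its maximum over $S$ is about $k$. We take
$F=(\psi(m_S))_S$ with values in $\ell_\infty$. In the Laplace case, the
$m$ largest of $k$ exponential variables add up to about $m\log(ek/m)$.
So we can afford $\psi'(m)=1/(m\log(ek/m))$, and the integral of this
function over $[1,k]$ is of order $\log\log k$.

\subsection{Comparison with the $\log n$ bound on the discrete cube}
Pisier \cite{Pis} proved an analogue of \eqref{eq:MP} on $\{-1,1\}^n$
with a constant of order $\log n$, and Talagrand \cite{Tal} showed that
this order is optimal. Ivanisvili, van Handel and Volberg \cite{IHV}
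proved that the constant there is dimension-free exactly in spaces of
finite cotype. Corollary~\ref{cor:free}(3) is the counterpart of their
theorem.

Our test function is modelled on Talagrand's, which records a logarithm
of the distance to every point of the cube. The loss in his example comes
from discreteness, and it is absent on the solid cube. Here the density
is continuous, and the loss comes from the range of heights on which $V$
is linear. In the upper bound, the translation argument of
Lemma~\ref{lem:cube} is folklore. Conditioning on a symmetric function of
independent copies is a familiar device, used for instance in \cite{DKS}.

\subsection{Statement on the use of artificial intelligence}
This paper, including its proofs, was produced by an AI system. It has
not been checked by a human referee.

\subsection{Organization}
Section~\ref{sec:main} derives the theorem and its corollaries from two
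key propositions. Section~\ref{sec:upper} proves the first and
Section~\ref{sec:lower} the second.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The normalization of $\mu$}
Let $\rho=\rho(0)e^{-V}$ be the density of $\mu$. The function $R$ is
finite, continuous, concave and nondecreasing on $[0,\infty)$. We write
$R'$ for its right derivative. Both sides of \eqref{eq:main} scale
linearly when $\mu$ is dilated, so from now on we assume
\[
 R(1)=1 .
\]
By concavity, $R(t)/t$ is nonincreasing and $R'(t)\leq R(t)/t\leq1$ for
$t\geq1$. The definition \eqref{eq:defs} gives
\begin{equation}\label{eq:w}
 w(0)=\E|\xi|,\qquad w(r)\leq w(r+s)\leq e^sw(r)\quad(r,s\geq0).
\end{equation}
We set
\[
 I(t)=\int_0^t\frac{dr}{w(r)},\qquad A=\max_{1\leq t\leq L}\frac{R(t)I(t)}{t}.
\]
By \eqref{eq:w}, $I$ is concave and
\begin{equation}\label{eq:I}
 \frac1{2w(0)}\leq I(t)\leq\frac t{w(0)}\qquad(t\geq1).
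\end{equation}
The letters $\eps_i$ always denote independent symmetric signs.

\subsection{Two key estimates}
The first estimate is a family of dimension-free inequalities, one for
each choice of speed.

\begin{proposition}\label{prop:upper}
Let $\omega:[0,\infty)\to(0,\infty)$ be nondecreasing, with
$\omega(r+1)\leq2\omega(r)$ for all $r$, and suppose that
\[
 A_\omega:=\sup_{t\geq1}\frac{R(t)}t\int_0^t\frac{dr}{\omega(r)}<\infty .
\]
There is a random variable $\Gamma\geq0$ with $\E e^{\Gamma/2}\leq4$ such
that, for $X\sim\mu^{\otimes n}$ and every $F$ as in \eqref{eq:MP},
\[
 \E\norm{F(X)-\E F(X)}\leq108\,A_\omega\,
 \E\Big\|\sum_{i=1}^n\eps_i\,\omega(\Gamma_i)\,\partial_iF(X)\Big\| .
\]
Here the $\Gamma_i$ are copies of $\Gamma$, and $X$, the $\eps_i$ and the
$\Gamma_i$ are all independent.
\end{proposition}

The second provides the nonlinear test function. We allow a bounded
change of measure in order to cover the cross-polytope.

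\begin{proposition}\label{prop:lower}
Let $1\leq u\leq L$ satisfy $uR'(u)>100$. Let $X$ be a random vector in
$\R^n$ whose law is at most $4\mu^{\otimes n}$. Let $Z$ be independent of
$X$, with possibly dependent coordinates, and assume that
\begin{equation}\label{eq:dom}
 \E(|Z_i|-\lambda)_+\leq\E(|\xi|-\lambda)_+\qquad(\lambda\geq0,\ i\leq n).
\end{equation}
Then there is a $C^1$ function $F$ with bounded derivative and values in
a finite-dimensional $\ell_\infty$ space, such that
\[
 \E\norm{F(X)-\E F(X)}_\infty\geq\frac{I(u)}{1024},\qquad
 \E\Big\|\sum_iZ_i\,\partial_iF(X)\Big\|_\infty\leq\frac{106}{R'(u)} .
\]
\end{proposition}

We postpone both proofs and first show how they are used.

\subsection{Auxiliary estimates}

\begin{lemma}\label{lem:tails}
Let $Y\sim\mu$. Then $\rho(0)\geq\frac12$, and
\[
 \PP(V(Y)\geq v)\leq e^{-v}\quad(v>0),\qquad
 \PP\big(|Y|\geq R(u)/2\big)\geq\tfrac12e^{-u}\quad(u\geq1).
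\]
\end{lemma}

\begin{proof}
The set $\{V\leq v\}$ has length $2R(v)$. By Jensen's inequality,
\[
 \frac1{\rho(0)}=\int e^{-V}=2\int_0^\infty R(v)e^{-v}\,dv\leq2R(1)=2 .
\]
On $(0,\infty)$ the law of $V(Y)$ has density $2\rho(0)R'(s)e^{-s}$.
Since $R'$ is nonincreasing,
\[
 \PP(V(Y)\geq v)=e^{-v}\int_0^\infty2\rho(0)R'(s+v)e^{-s}\,ds\leq e^{-v}.
\]
Finally, $\rho\geq e^{-u}/2$ on the set $\{R(u)/2\leq|x|\leq R(u)\}$,
which has length $R(u)\geq1$.
\end{proof}

The next lemma compares the speeds in Proposition~\ref{prop:upper}
with $\xi$.

\begin{lemma}\label{lem:compare}
Let $\Gamma_i\geq0$ be independent with $\E e^{\Gamma_i/2}\leq4$, and let
$Z_i$ be independent copies of $\xi$. For any vectors $v_i$ in a Banach
space,
\[
 \E\Big\|\sum_i\eps_i\,w(\Gamma_i/4)\,v_i\Big\|\leq5\,\E\Big\|\sum_iZ_iv_i\Big\| .
\]
\end{lemma}

\begin{proof}
Let $W=w(\Gamma_i/4)$ and $\lambda\geq0$, and suppose that
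$\PP(W>\lambda)=e^{-r}>0$. By \eqref{eq:w},
\[
 W\leq w(r)\max\{1,e^{\Gamma_i/4-r}\}\leq w(r)\big(1+e^{\Gamma_i/2-2r}\big).
\]
Hence $\E[W\mathbf 1_{\{W>\lambda\}}]\leq5e^{-r}w(r)$. Using $\lambda/5$
in the definition of $w(r)$, we get
\[
 \E(W-\lambda)_+\leq e^{-r}\big(5w(r)-\lambda\big)\leq\E(5|\xi|-\lambda)_+ .
\]
The resulting inequality is trivial when $\PP(W>\lambda)=0$. Every even
convex function $\varphi$ on $\R$ is a constant plus a positive mixture
of the functions $(|s|-\lambda)_+$. Therefore
$\E\varphi(W)\leq\E\varphi(5\xi)$. Apply this to
$\varphi(s)=\E\norm{v+\eps_isv_i}$, one coordinate at a time.
\end{proof}

Linear functions account for one part of the lower bound.

\begin{lemma}\label{lem:linear}
In the setting of Theorem~\ref{thm:main},
$\CM(\mu^{\otimes n},Z)\geq\dfrac{R(u)}{15\,w(u)}$ for $1\leq u\leq L$.
\end{lemma}

\begin{proof}
Let $N=\lceil e^{u-1}\rceil$, so that $N\leq\min\{n,e^u\}$, and take
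$F(x)=(x_1,\dots,x_N)\in\ell_\infty^N$. For every $\lambda\geq0$,
\[
 \E\max_{i\leq N}|Z_i|\leq\lambda+N\,\E(|\xi|-\lambda)_+ ,
\]
so this expectation is at most $w(u)$. By Lemma~\ref{lem:tails},
\[
 \E\max_{i\leq N}|X_i|\geq\frac{R(u)}2\big(1-e^{-1/(2e)}\big)\geq\frac{R(u)}{15}.\qedhere
\]
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, we apply Proposition~\ref{prop:upper} with
\[
 \omega(r)=w(r/4)+\frac{w(0)}{n}\,e^{r/4}.
\]
This function is nondecreasing, and $\omega(r+1)\leq e^{1/4}\omega(r)$.
For every $t$ we have $\int_0^t dr/\omega(r)\leq4I(t/4)\leq4I(t)$.
Splitting the integral at $4L$ and using \eqref{eq:I}, we also have
\[
 \int_0^\infty\frac{dr}{\omega(r)}\leq4I(L)+\frac{4ne^{-L}}{w(0)}\leq7I(L).
\]
We use the first bound for $t\leq L$. For $t>L$ we use the second,
together with $R(t)/t\leq R(L)/L$. This gives $A_\omega\leq7A$.

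For fixed vectors $v_i$, Jensen's inequality gives
$w(0)\max_i\norm{v_i}\leq\E\norm{\sum_iZ_iv_i}$. Also
$\E e^{\Gamma/4}\leq2$. By Lemma~\ref{lem:compare} and the triangle
inequality,
\[
 \E\Big\|\sum_i\eps_i\,\omega(\Gamma_i)v_i\Big\|
 \leq5\,\E\Big\|\sum_iZ_iv_i\Big\|+\frac{2w(0)}n\sum_i\norm{v_i}
 \leq7\,\E\Big\|\sum_iZ_iv_i\Big\| .
\]
Applying this conditionally on $X$ with $v_i=\partial_iF(X)$ shows that
$\CM(\mu^{\otimes n},Z)\leq108\cdot49\,A$.

For the lower bound, write $P=\CM(\mu^{\otimes n},Z)$.
Lemma~\ref{lem:linear} with $u=1$, together with \eqref{eq:w}, gives
$P\gtrsim1/w(0)$. We claim that
\begin{equation}\label{eq:two}
 P\gtrsim R'(u)I(u)\qquad(1\leq u\leq L).
\end{equation}
If $uR'(u)>100$, this is Proposition~\ref{prop:lower}. Otherwise
$R'(u)I(u)\leq100/w(0)$ by \eqref{eq:I}, and the claim holds again.

Now fix $t\in[1,L]$. If $R(t)\leq2$, then
$R(t)I(t)/t\leq2/w(0)\lesssim P$. If $R(t)>2$, choose $u\in(1,t)$ with
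$R(u)=R(t)/2$. Concavity gives $R'(u)\geq R(t)/(2t)$, and monotonicity of
$w$ gives $I(t)\leq I(u)+t/w(u)$. Consequently,
\[
 \frac{R(t)I(t)}t\leq2R'(u)I(u)+\frac{2R(u)}{w(u)}\lesssim P,
\]
by \eqref{eq:two} and Lemma~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
(1) Let $\xi=Y\sim\mu$. By concavity,
\[
 |Y|\leq R(V(Y))\leq R(1+r)\big(1+(V(Y)-1-r)_+\big).
\]
Taking $\lambda=R(1+r)$ in \eqref{eq:defs} and using
Lemma~\ref{lem:tails}, we find $w(r)\leq2R(1+r)$. The same lemma gives
\[
 w(r)\geq\min_{\lambda\geq0}\Big[\lambda+\frac1{2e}\Big(\frac{R(1+r)}2-\lambda\Big)_+\Big]
 =\frac{R(1+r)}{4e}.
\]
Thus $I(t)\simeq\int_1^{t+1}ds/R(s)$. The quantity
$\frac{R(t)}t\int_t^{t+1}ds/R(s)$ is at most $1$, and it is at least
$1/2$ when $t=1$. In terms of the nondecreasing function $h(s)=s/R(s)$,
Theorem~\ref{thm:main} therefore reads
\begin{equation}\label{eq:self}
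 \CM(\mu^{\otimes n})\simeq1+\max_{1\leq t\leq L}\int_1^t\frac{h(s)}{h(t)}\,\frac{ds}s .
\end{equation}
Let $K=K_\mu(L)$. A pair attaining $K$ shows that the maximum is at least
$\frac12\log K$. On the other hand, $h(2Ks)>2h(s)$ whenever $s\geq1$ and
$2Ks\leq L$. So $h(s)\leq2^{-j}h(t)$ for $1\leq s\leq(2K)^{-j}t$, and
summing over $j$ bounds each integral by $2\log(2K)$.

For $V=|x|^\alpha$ we have $h(s)=s^\beta$ with $\beta=1-1/\alpha$. The
maximum in \eqref{eq:self} is then $(1-L^{-\beta})/\beta$, or $\log L$ if
$\beta=0$. In both cases it is comparable to $\min\{1/\beta,\log L\}$.

(2) Here we do not normalize $R(1)$. If $\mu$ has variance one, then
$R(1)\lesssim1$ by the last bound of Lemma~\ref{lem:tails}. Hence
$R(t)/t\lesssim1$ for $t\geq1$. For the Laplace measure, $R(t)/t$ is a
constant. Both directions now follow from \eqref{eq:main}.

(3) Suppose that $B$ has cotype $q\in[2,\infty)$. We use the following
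consequence of \cite[Proposition~9.14]{LT}: for i.i.d.\ symmetric
variables $\eta_i$ and vectors $v_i\in B$,
\[
 \E\Big\|\sum_i\eta_iv_i\Big\|\leq C(B,q)\,\norm{\eta_1}_{L^{2q}}\,
 \E\Big\|\sum_i\eps_iv_i\Big\| .
\]
Apply Proposition~\ref{prop:upper} with $\omega(r)=e^{r/(4q)}$. Then
$A_\omega\leq4q$ and $\E\,\omega(\Gamma)^{2q}\leq4$. This proves
\eqref{eq:MP} with signs in place of the $Z_i$. To pass to a copy $Z$ of
$X$, use Jensen's inequality and the bound $\E|Z_i|\geq1/(4e)$ from part
(1).

If $B$ has no finite cotype, it contains every $\ell_\infty^N$ with
distortion at most $2$, by \cite{MP}. The functions of
Proposition~\ref{prop:lower} for the Laplace measure can then be viewed
as $B$-valued. For them $R'(L)I(L)\simeq\log L$, so the constants are
unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
The upper bound follows from \eqref{eq:self}, since $h$ is nondecreasing.
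For the lower bound, the function $F(x)=x_1$ gives $\CM(\nu,Z)\gtrsim1$,
so we may assume that $n$ is large. Dilating $\nu$ by a factor of order
one does not affect the claim.

An isotropic log-concave vector satisfies $\PP(|Z_i|>s)\leq e^{1-s}$ for
all $s\geq0$, see \cite[Lemma~5.7]{LV}. So \eqref{eq:dom} holds when
$|\xi|-1$ is a standard exponential variable. For this choice $w(r)=2+r$
and $I(u)=\log(1+u/2)$. Take $V(x)=|x|$, so that $R'=1$.
Proposition~\ref{prop:lower} with $u=L$ proves the claim for the Laplace
measure.

Next let $X$ be uniform on $\{\norm x_1\leq n\}$. Put
$d=\lfloor\sqrt n\rfloor$ and $\theta=1-d/n$. The density of
$(X_1,\dots,X_d)$ is
\[
 \frac{n!}{2^d\,n^d\,(n-d)!}\Big(1-\frac{\norm x_1}n\Big)_+^{n-d}
 \leq2^{-d}e^{-\theta\norm x_1}.
\]
Since $\theta^{-d}\leq(1-1/d)^{-d}\leq4$, the law of
$\theta(X_1,\dots,X_d)$ is at most $4\mu^{\otimes d}$. It remains to
apply Proposition~\ref{prop:lower} in dimension $d$, with $u=\log(ed)$.
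\end{proof}

\section{Conditioning on the energy: a proof of Proposition~\ref{prop:upper}}
\label{sec:upper}

\subsection{Densities that are bounded below}

\begin{lemma}\label{lem:cube}
For $i\leq n$, let $g_i$ be a probability density that is supported on a
compact interval and bounded away from zero on it. Let $X$ have
independent coordinates with densities $g_i$, and let $U$ be uniform on
$[-1,1]^n$ and independent of $X$. Then
\[
 \E\norm{F(X)-\E F(X)}\leq\E\Big\|\sum_i\frac{U_i}{g_i(X_i)}\,\partial_iF(X)\Big\| .
\]
\end{lemma}

\begin{proof}
Let $Q_i$ be the inverse of the distribution function of $g_i$. It is
Lipschitz on $[0,1]$, and $Q_i'=1/(g_i\circ Q_i)$ almost everywhere.
Define $q_i(\theta)=Q_i(\operatorname{dist}(\theta,2\mathbb Z))$. This
function is Lipschitz and $2$-periodic. It maps the uniform law on a
period to the law with density $g_i$, and $|q_i'|=1/(g_i\circ q_i)$
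almost everywhere.

Let $\Theta$ be an independent copy of $U$, and set
$X_i(t)=q_i(\Theta_i+tU_i)$ for $0\leq t\leq1$. For each $t$, the vector
$\Theta+tU$ modulo $2$ is uniform and independent of $U$. For $t=1$ it is
also independent of $\Theta$. Thus $X(0)$ and $X(1)$ are independent
copies of $X$. By Jensen's inequality and the chain rule,
\[
 \E\norm{F(X)-\E F(X)}\leq
 \int_0^1\E\Big\|\sum_iU_i\,q_i'(\Theta_i+tU_i)\,\partial_iF(X(t))\Big\|\,dt .
\]
Conditionally on $\Theta+tU$ modulo $2$, the $U_i$ are independent and
symmetric, so they absorb the signs of the $q_i'$. For every $t$, the
integrand is therefore the right-hand side in the statement.
\end{proof}

\subsection{The conditional density}
We now work in one coordinate. Put $\bar V=\max\{V,1\}$. Let $\zeta$ have
density
\[
 \kappa(r)=\frac{e^{-r}}{a\,\omega(r)}\,\mathbf 1_{\{r\geq0\}},
\]
where $a$ is the normalizing constant. Let $Y,Y'\sim\mu$, with
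$Y,Y',\zeta$ independent, and define
\begin{equation}\label{eq:energy}
 E=\max\{\bar V(Y),\bar V(Y')\}+\zeta,\qquad\Gamma=V(Y')+\zeta .
\end{equation}
Since $\bar V(Y)\geq1$ and $\bar V(Y')\leq V(Y')+1$,
\begin{equation}\label{eq:excess}
 0\leq E-\bar V(Y)\leq\Gamma .
\end{equation}
Lemma~\ref{lem:tails} gives $\E e^{V(Y')/2}\leq2$. The density of $\zeta$
with respect to the standard exponential law is nonincreasing, so
$\E e^{\zeta/2}\leq2$ as well. Hence $\E e^{\Gamma/2}\leq4$.

\begin{lemma}\label{lem:posterior}
For $s>1$, the conditional law of $Y$ given $E=s$ has a density $g_s$
supported on $[-R(s),R(s)]$. On this interval,
\[
 \frac1{g_s(x)}\leq54\,A_\omega\,\omega\big(s-\bar V(x)\big).
\]
\end{lemma}

\begin{proof}
We first bound the crossing time
\[
 T(s)=\int_{-R(s)}^{R(s)}\frac{dx}{\omega(s-\bar V(x))}.
\]
Let $t=(s+1)/2$. On $[0,R(t)]$ we have $s-\bar V\geq t-1$. On
$(R(t),R(s)]$ we have $\bar V=V$, and $V$ maps Lebesgue measure on this
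interval to $R'(v)\,dv$ on $(t,s]$. Since $\omega(t-1)\geq\omega(t)/2$,
and $R'(v)\leq R(t)/t$ for $v\geq t$,
\begin{equation}\label{eq:period}
 \frac{T(s)}2\leq\frac{2R(t)}{\omega(t)}+\int_t^s\frac{R'(v)\,dv}{\omega(s-v)}
 \leq3\,\frac{R(t)}t\int_0^t\frac{dr}{\omega(r)}\leq3A_\omega .
\end{equation}

The joint density of $(Y,E)$ is
\[
 j(x,s)=\rho(x)\,\E\,\kappa\big(s-\max\{\bar V(x),\bar V(Y')\}\big).
\]
It vanishes for $|x|>R(s)$. For $|x|\leq R(s)$, restrict the expectation
to the event $\bar V(Y')=1$. By Lemma~\ref{lem:tails}, this event has
probability at least $1-e^{-1}$. Since $\bar V\geq V$,
\[
 j(x,s)\geq(1-e^{-1})\,\rho(x)\,\kappa(s-\bar V(x))
 \geq\frac{(1-e^{-1})\,\rho(0)\,e^{-s}}{a\,\omega(s-\bar V(x))}.
\]
The maximum in \eqref{eq:energy} equals one of its two arguments, and
$\bar V\leq V+1$. So the density of $E$ satisfies
\[
 \int j(x,s)\,dx\leq2\,\E\,\kappa(s-\bar V(Y))\leq\frac{2e\,\rho(0)\,e^{-s}}a\,T(s).
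\]
Divide the last two bounds, and use $2e/(1-e^{-1})\leq9$ together with
\eqref{eq:period}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
Let $(X_i,X_i',E_i,\Gamma_i)$, $i\leq n$, be independent copies of
$(Y,Y',E,\Gamma)$, and write $\mathbf E=(E_1,\dots,E_n)$. Then $X'$ and
$(\Gamma_i)$ are independent of $X$. By the symmetry of $E$ in
\eqref{eq:energy}, the pairs $(X,\mathbf E)$ and $(X',\mathbf E)$ have the
same law. In particular,
$\E[F(X)\mid\mathbf E]=\E[F(X')\mid\mathbf E]$, and hence
\[
 \E\norm{F(X)-\E F(X)}\leq\E\norm{F(X)-F(X')}
 \leq2\,\E\big\|F(X)-\E[F(X)\mid\mathbf E]\big\| .
\]
Given $\mathbf E$, the coordinates of $X$ are independent with densities
$g_{E_i}$. By Lemma~\ref{lem:posterior}, these densities satisfy the
hypothesis of Lemma~\ref{lem:cube}. The right-hand side is thus at most
\[
 2\,\E\Big\|\sum_i\frac{U_i}{g_{E_i}(X_i)}\,\partial_iF(X)\Big\| ,
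\]
where $U$ is independent of everything else. Write $U_i=\eps_i|U_i|$. By
Lemma~\ref{lem:posterior} and \eqref{eq:excess},
\[
 \frac{|U_i|}{g_{E_i}(X_i)}\leq54\,A_\omega\,\omega(\Gamma_i).
\]
The quantity $\E\norm{\sum_i\eps_ic_iv_i}$ is even and convex in each
$c_i$, so it is nondecreasing in each $|c_i|$. Applying this
conditionally on all variables except the signs completes the proof.\qed

\section{The counting function: a proof of Proposition~\ref{prop:lower}}
\label{sec:lower}

Put $b=1/R'(u)$. Since $R'(u)\leq1$ and $uR'(u)>100$, we have $u>100$ and
$b\leq u$.

\medskip
\textbf{Step 1: Choose a threshold.}
The slope of $R$ on $[0,u]$ is at least $1/b$. Hence $V(R(v))=v$ for
$v\leq u$, and $V$ is $b$-Lipschitz on $[0,R(u)]$. Let $x_0=R(u/4)$ and
$p=\mu([x_0,\infty))$. Then $x_0+1/b\leq R(u/4+1)\leq R(u)$, so
\begin{equation}\label{eq:plower}
 p\geq\rho(x_0)\int_0^{1/b}e^{-by}\,dy=(1-e^{-1})\,\frac{\rho(x_0)}b .
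\end{equation}
Here $\rho(x_0)\geq\frac12e^{-u/4}$. Together with Lemma~\ref{lem:tails}
and the bounds $b\leq u$ and $u>100$, this gives
\begin{equation}\label{eq:p}
 e^{-u/2}\leq p\leq e^{-u/4}.
\end{equation}
Define the smooth cutoff
\[
 \chi(x)=\big(1+e^{-2b(x-x_0)}\big)^{-1}.
\]
It satisfies $0<\chi<1$ and $0<\chi'\leq2b\chi$, and $\chi\geq\frac12$ on
$[x_0,\infty)$. For $x\leq x_0$ we have $\chi(x)\leq e^{2b(x-x_0)}$,
while convexity of $V$ gives $\rho(x)\leq\rho(x_0)e^{b(x_0-x)}$. By
\eqref{eq:plower},
\begin{equation}\label{eq:chi}
 \int\chi\,d\mu\leq p+\frac{\rho(x_0)}b\leq3p .
\end{equation}

\medskip
\textbf{Step 2: Define $F$.}
Let $k=\lfloor e^{u/8}\rfloor$ and $N=\lceil k/p\rceil$, so that
$k\leq Np\leq k+1$. By \eqref{eq:p},
$N\leq e^{5u/8}+1\leq e^{u-1}\leq n$. For $0\leq m\leq k$ set
\[
 r(m)=\log\frac{k+1}{m+1},\qquad
 \psi(m)=\int_0^m\frac{dy}{(y+1)\,w(2r(y))}.
\]
The coordinates of $F$ are indexed by the sets $S\subset\{1,\dots,N\}$
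with $|S|\leq k$. They are given by
\[
 F_S(x)=\psi(m_S(x)),\qquad m_S(x)=\sum_{i\in S}\chi(x_i).
\]
By \eqref{eq:w}, $w$ is continuous and $\psi'\leq1/w(0)$. So $F$ is $C^1$
with bounded derivative.

\medskip
\textbf{Step 3: $F$ is far from its mean.}
Substituting $r=r(y)$, and then using $w(s+2\log4)\leq16w(s)$,
\[
 \psi(k/4)\geq\int_{\log4}^{\log(k+1)}\frac{dr}{w(2r)}
 \geq\frac1{32}\,I\Big(2\log\frac{k+1}4\Big)
 \geq\frac{I(u/8)}{32}\geq\frac{I(u)}{256}.
\]
The last step uses the concavity of $I$.

Under $\mu^{\otimes n}$, the number of indices $i\leq N$ with
$x_i\geq x_0$ is binomial with mean in $[k,k+1]$. By Chebyshev's
inequality, it is below $k/2$ with probability at most $4(k+1)/k^2$. For
$X$, this probability is at most $16(k+1)/k^2\leq\frac12$. Outside this
event, some admissible set $S$ has $m_S(X)\geq k/4$, and hence
$F_S(X)\geq I(u)/256$.

On the other hand, for each fixed $S$, the bounds \eqref{eq:chi},
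\eqref{eq:p} and \eqref{eq:I} give
\[
 \E F_S(X)\leq\frac{\E\,m_S(X)}{w(0)}\leq\frac{12kp}{w(0)}
 \leq24e^{-u/8}I(u)\leq\frac{I(u)}{512}.
\]
Thus $\norm{F(X)-\E F(X)}_\infty\geq I(u)/512$ with probability at least
$\frac12$. This proves the first assertion.

\medskip
\textbf{Step 4: The derivative is small, uniformly in $S$.}
For each integer $j\geq0$, let $\lambda_j$ attain the minimum that
defines $w(2j)$. By \eqref{eq:dom},
\[
 \lambda_j\leq w(2j),\qquad\E(|Z_i|-\lambda_j)_+\leq e^{-2j}w(2j).
\]
Introduce the random variables
\[
 M_j=\frac1{w(2j)}\sum_{i\leq N}\chi(X_i)\,(|Z_i|-\lambda_j)_+,\qquad
 M=\frac1{k+1}\sum_{j\geq0}e^{j+1}M_j ,
\]
which do not depend on $S$. Since $X$ and $Z$ are independent,
\eqref{eq:chi} gives $\E M_j\leq12(k+1)e^{-2j}$. Therefore
$\E M\leq12e/(1-e^{-1})\leq52$.

Fix $S$, and write $m=m_S(X)$ and $j=\lfloor r(m)\rfloor$. Then
$k+1\leq e^{j+1}(m+1)$, so $M_j\leq(m+1)M$. It follows that
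\[
 \sum_{i\in S}\chi(X_i)|Z_i|\leq\lambda_jm+w(2j)M_j
 \leq w(2r(m))\,(m+1)(1+M)=\frac{1+M}{\psi'(m)}.
\]
Since $\chi'\leq2b\chi$, we conclude that
\[
 \Big|\sum_iZ_i\,\partial_iF_S(X)\Big|
 \leq2b\,\psi'(m)\sum_{i\in S}\chi(X_i)|Z_i|\leq2b\,(1+M)
\]
for all $S$ simultaneously. The expectation of the right-hand side is at
most $106b$, which is the second assertion.\qed

\begin{remark}
The same function defeats the Poincar\'e form of \eqref{eq:MP}, with
$L^2$ norms on both sides, in the setting of Corollary~\ref{cor:false}.
There $w(r)=2+r$. In Step 4, take $\lambda_j=1+4j\leq2w(2j)$ instead.
Then $\norm{(|Z_i|-\lambda_j)_+}_{L^2}\leq\sqrt2\,e^{-2j}$, and
$\norm{\sum_{i\leq N}\chi(X_i)}_{L^2}\lesssim k+1$. Minkowski's
inequality gives $\norm M_{L^2}\lesssim1$, so the ratio of the two $L^2$
norms is again at least of order $\log\log n$.
\end{remark}

\end{document}
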